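\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\LM}{\operatorname{LM}_{2,2}^4}
\newcommand{\FR}{\operatorname{FR}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ra}{\longrightarrow}
\newcommand{\cl}[1]{\langle #1\rangle}

\title{A short classification of disjoint 2-spheres in 4-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Schneiderman and Teichner that Kirk's
invariants classify link maps of two 2-spheres in the 4-sphere up to link
homotopy. The proof stays in the smooth category and does not use Freedman's
disk embedding theorem.

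The new ingredient is a single diffeomorphism, obtained by dragging one foot of
a finger move around a double point. One intersection number determines enough
of its action on $\pi_2$ to give a relation among link maps, and the
classification follows from this relation by a few lines of algebra.
\end{abstract}

\maketitle

\section{Introduction and Statements of Results}

Two maps $f_1,f_2:S^2\to S^4$ with disjoint images form a {\em link map}, and a
deformation which keeps the images disjoint is a {\em link homotopy}. We write
$\LM$ for the set of link homotopy classes $[f_1,f_2]$.

Suppose that the $f_i$ are generic immersions. For a double point $p$ of $f_i$,
take a loop on $f_i$ that changes sheets exactly at $p$, and let $n_p$ be its
linking number with the other component. Kirk \cite{Ki} showed that the Laurent
polynomials
\begin{equation}\label{eq:kirk}
\sigma_i(f_1,f_2):=\sum_p \operatorname{sign}(p)\,(x^{n_p}+x^{-n_p}-2)
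\ \in\ \Lambda:=\Z[x^{\pm1}]
\end{equation}
depend only on $[f_1,f_2]$. Our purpose is to give a new proof of the main
theorem of Schneiderman and Teichner's paper \cite{ST}:

\begin{thm}[Schneiderman--Teichner]\label{thm:main}
Every link map $S^2\amalg S^2\to S^4$ with $\sigma_1=\sigma_2=0$ is link
homotopic to the unlink.
\end{thm}

The argument recovers their computation of $\LM$ as well. Put
$\sigma:=(\sigma_1,\sigma_2)$ and $z:=(1-x)(1-x^{-1})$, and let $\FR$ be the
Fenn--Rolfsen link map, oriented so that $\sigma(\FR)=(-z,z)$.

\begin{thm}[Schneiderman--Teichner]\label{thm:image}
Under connected sum $\LM$ is an abelian group, which $\sigma$ maps
isomorphically onto
\[
G:=\{(p_1,p_2)\in z\Z[z]\oplus z\Z[z]\ \mid\ p_1+p_2\in z^2\Z[z]\}.
\]
It is a free module over $\Z[z_1,z_2]/(z_1z_2)$ on the single generator $\FR$.
\end{thm}

\subsection{A relation among link maps}\label{sec:intro-relation}
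Let $K$ be the standard immersed sphere with one double point. Then
$\pi_2(S^4\sm K)$ is a free $\Lambda$-module on one generator $e$, so each
$\alpha\in\Lambda$ gives a class
\[
\cl{\alpha}:=[K,\alpha e]\in\LM .
\]
We will see in Section~\ref{sec:standard} that $\LM$ is a group generated by
these classes, and that $\cl{\pm x^k\alpha}=\cl\alpha$. Only one more relation is
needed. Let $\epsilon:\Lambda\to\Z$ be the augmentation, let
$I=(1-x)\Lambda$ be its kernel, and abbreviate $T(c):=\cl{1+c}-\cl{c}$.

\begin{thm}[Dragging Relation]\label{thm:drag}
There is an element $\mu\in I$ such that for all $\alpha,c\in\Lambda$,
\[
\cl{\alpha}+T(c)=\cl{\alpha+1-x}+T\big(c+\mu-(1-x^{-1})\alpha\big).
\]
\end{thm}

A reader who grants these statements can turn directly to
Section~\ref{sec:computations}, where Theorem~\ref{thm:main} is deduced from
them.

\subsection{Some history and related work}
Link homotopy was introduced by Milnor \cite{Mi} for classical links. The first
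nontrivial element of $\LM$ was found by Fenn and Rolfsen \cite{FR}. Kirk
\cite{Ki} determined the image of $\sigma$, and Bartels and Teichner \cite{BT}
showed that smoothly embedded links of 2-spheres are link homotopically trivial.

As far as we know, the only earlier proof of Theorem~\ref{thm:main} is the one in
\cite{ST}. It has two main parts. The first is an unlinking criterion, proved by
constructing an isometry of an intersection form and then applying Freedman's
disk embedding theorem. The second is an eight-step modification of Whitney and
accessory disks, some forty pages long, which arranges the hypothesis of that
criterion. Theorem~\ref{thm:drag} replaces both parts.

We do keep the starting point of \cite{ST}. The reduction to standard position,
the shrinking of Whitney spheres, the description of $\pi_2$ of a standard
complement, the Kirk invariants of the generators, and the passage from
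Theorem~\ref{thm:main} to Theorem~\ref{thm:image} all appear there. We prove the
versions that we need, using formulas in place of Kirby diagrams. Our model for
the pair $(K,e)$ is essentially the pair of singular fibers in Matsumoto's torus
fibration of $S^4$ \cite{Ma}; see also Fenn \cite{Fe}. Conway and Miller
\cite{CM} classify immersed surfaces with knot group $\Z$ in the topological
category, but we make no use of that classification, or of \cite{BT}.

\subsection{Main ideas}
Choose a guiding arc for a finger move on $K$. Hold one end still and drag the
other end once around the equator of $K$, which separates the two preimages of
the double point. This motion extends to an isotopy of $S^4$. Its final
diffeomorphism $\varphi$ preserves $K$ and fixes a neighborhood of the arc, so it
also preserves the sphere $f$ obtained from $K$ by the finger move. Hence
$[f,g]=[f,\varphi\circ g]$ for every sphere $g$ in the complement of $f$.

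The module $\pi_2(S^4\sm f)$ has rank three. One basis element is the Whitney
sphere $W$ of the finger move, which $\varphi$ fixes. Another is $e$. The moving
arc crosses $e$ twice, and so $\varphi$ adds $(1-x)W$ to $e$, up to a unit. All
that we need to know about the third basis element follows because $\varphi$
preserves intersection numbers.

This method is due to Wall \cite{Wa1}, who realized transvections by
diffeomorphisms of stabilized 4-manifolds by moving a surgery circle around a
loop. Loops of arcs are also the source of the barbell diffeomorphisms of Budney
and Gabai \cite{BG}. What is new here is the choice of loop, and the observation
that the resulting relation suffices to compute $\LM$. The isometries in
\cite{ST} are congruent to the identity modulo $z$, whereas $\varphi_*$ is
congruent to the identity only modulo $1-x$. This is why no preliminary work on
Whitney disks is required.

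\section{Finger moves and Whitney spheres}\label{sec:finger}

This section fixes conventions, lists the results that we quote, and describes
a finger move in coordinates.

\subsection{Conventions and background}
A {\em generic immersion} $f:S^2\to S^4$ is a smooth immersion whose only
singularities are transverse double points. We also write $f$ for the image. We
ignore orientation preserving reparametrizations of $S^2$, since they do not
change link homotopy classes.

By Alexander duality $H_1(S^4\sm f)\cong\Z$, generated by the positive meridian
$x$. For spheres $a,b$ in $S^4\sm f$ with lifts $\tilde a,\tilde b$ to the
infinite cyclic cover, set
\[
\lambda(a,b):=\sum_k(\tilde a\cdot x^k\tilde b)\,x^k\in\Lambda .
\]
This form is linear in $a$ and hermitian for the involution $\bar x=x^{-1}$. The
same formula applies when $b$ is a proper map of an oriented surface which lifts
to the cover, and the result is invariant under proper homotopy of $b$. We write
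$\doteq$ for equality up to a unit $\pm x^k$ of $\Lambda$. Wall's
self-intersection formula \cite[Thm.~5.2]{Wa2} and $H_2(S^4)=0$ give
$\sigma_2(f_1,f_2)=\lambda(f_2,f_2)$, and symmetrically for $\sigma_1$.

Call $f$ a {\em $\Z$-sphere} if $\pi_1(S^4\sm f)\cong\Z$. In that case
$\pi_2(S^4\sm f)$ is the second homology of the infinite cyclic cover, and each
of its elements $g$ determines a class $[f,g]\in\LM$.

A {\em guiding arc} for $f$ is a smooth embedding $[-1,1]\to S^4$ which meets $f$
exactly in its endpoints, is not tangent to $f$ there, and misses the double
points. Apart from the invariance of $\sigma$, we quote the following standard
facts.

\begin{itemize}
\item[(A)] Componentwise connected sum is well defined on $\LM$ and makes it a
commutative monoid whose zero is the unlink \cite[Prop.~2.3]{Ko}. Formula
\eqref{eq:kirk} shows that $\sigma$ is additive.
\item[(B)] A generic immersion $S^2\to S^4$ whose signed number of double points
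is zero is regularly homotopic to the unknot \cite{Sm,Hi}. A generic regular
homotopy is a sequence of ambient isotopies, finger moves and their inverses,
the Whitney moves. Up to ambient isotopy, the result of a finger move depends
only on the isotopy class of its guiding arc. See \cite[Ch.~1]{FQ} or
\cite[\S2]{JKRS}.
\end{itemize}

\subsection{A family of immersed spheres}\label{sec:family}
Write $S^4=\R^4\cup\infty$ with coordinates $(u,v,w_1,w_2)$, and
$S^2=\{u^2+v^2+t^2=1\}$. For a smooth real function $P(u,v)$ on the unit disk,
define
\[
f_P(u,v,t):=(u,\ v,\ tP(u,v),\ tv),\qquad p(u):=P(u,0).
\]
If $p(\pm1)\ne0$ and the zeros of $p$ are simple, then $f_P$ is a generic
immersion, with one double point $(u,0,0,0)$ for each zero $u$ of $p$. A
deformation of $P$ through such functions changes $f_P$ by an ambient isotopy.

The plane $\{v=w_2=0\}$ meets $f_P$ in the curve
$w_1=\pm\sqrt{1-u^2}\,p(u)$. We call the bounded complementary regions of this
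curve the {\em lobes} of $f_P$. They are open disks, properly embedded in
$S^4\sm f_P$, and they move along with any deformation as above. The boundary of
an outermost lobe is a double point loop.

The functions $P=1$, $P=u$ and $P=-u$ give immersions that we call $U$, $K$ and
$K'$. Scaling $w_2$ to zero shows that $U$ is unknotted, and $K'$ is a mirror
image of $K$. If $p$ has exactly one zero $u_0$, then $f_P$ is isotopic to $K$
or to $K'$, according as $p'(u_0)$ is positive or negative: deform $P$ linearly
to $\pm(u-u_0)$ and then slide $u_0$ to $0$.

\subsection{The model finger move}\label{sec:model}
Consider the guiding arc $\gamma:=\{(0,0,w_1,0):|w_1|\le1\}$ for $U$, and set
\[
N:=\{|w_1|\le2,\ u^2+v^2+w_2^2\le\tfrac14\},\qquad
W:=\partial N\cap\{w_1=0\}.
\]
The ball $N$ is a regular neighborhood of $\gamma$ in the pair $(S^4,U)$, and it
meets $U$ in two disks. The {\em Whitney sphere} $W$ bounds the 3-ball
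$N\cap\{w_1=0\}$, which misses $U$ and crosses $\gamma$ once.

Choose a smooth function $\beta$ with $\beta(0)=1$, $\beta'<0$ on
$[0,\frac1{16})$ and $\beta=0$ on $[\frac1{16},\infty)$, and put
\[
P_s:=1-s\,\beta(u^2+v^2),\qquad 0\le s\le2 .
\]
The regular homotopy $f_{P_s}$ starts at $U$ and is supported in the interior of
$N$. It pushes the two disks towards each other along $\gamma$; they touch at
$s=1$ and afterwards cross in two points. This is the finger move along
$\gamma$, and we denote its result by $F:=f_{P_2}$.

The next lemma is the simplest case of the Whitney homotopy of \cite{ST}.

\begin{lem}\label{lem:whitney}
If $g$ is a sphere in the complement of $F\cup\operatorname{int}N$, then
$[F,g]=0$.
\end{lem}

\begin{proof}
Undoing the finger move gives $[F,g]=[U,g]$. Since $S^4\sm U\simeq S^1$, the
sphere $g$ shrinks in the complement of $U$.
\end{proof}

\subsection{Moving a guiding arc}

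\begin{lem}\label{lem:arcs}
Let $f$ be a $\Z$-sphere.
\begin{enumerate}
\item Any two guiding arcs for $f$ are isotopic through guiding arcs.
\item Let $\gamma_s$, $0\le s\le1$, be a loop of guiding arcs, and let $N$ be a
regular neighborhood of $\gamma_0$ in $(S^4,f)$. After appending a constant path
to the loop, there is an ambient isotopy $\psi_s$ preserving the image of $f$,
with $\psi_0=\id$, $\psi_s\circ\gamma_0=\gamma_s$ and $\psi_1|_N=\id$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Slide the ends along $f$ until the two arcs agree near their ends. They then
differ by an element of $\pi_1(S^4\sm f)$. Swinging one end around $f$ changes
this element by $x^{\pm1}$, so we can make it trivial. Homotopic arcs in a
4-manifold are isotopic by general position.

(2) Extend the velocity field of $\gamma_s$ to a time-dependent vector field
which is tangent to $f$ and vanishes near the double points. Its flow $\psi_s$
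has all the required properties, except that so far $\psi_1$ fixes only
$\gamma_0$.

Choose coordinates $\R\times\R^3$ near $\gamma_0=[-1,1]\times0$ in which $f$ is
$\{\pm1\}\times\R^2$. On the normal bundle of $\gamma_0$, the derivative of
$\psi_1$ is a path $h(\tau)$ in $GL_3^+(\R)$ with both ends in the stabilizer of
the oriented plane $\R^2$. This pair of groups is homotopy equivalent to
$(SO(3),SO(2))$, and $\pi_1(SO(3),SO(2))=\pi_1(S^2)$ is trivial. So $h$ can be
deformed through such paths to the constant path at the identity.

Near $\gamma_0$, first deform $\psi_1$ linearly to
$(\tau,y)\mapsto(\tau,h(\tau)y)$, and then apply the deformation of $h$. This is
an isotopy of germs which fixes $\gamma_0$ and preserves $f$. Extending it as
before, we arrange that $\psi_1$ is the identity near $\gamma_0$. Finally,
conjugate $\psi_1$ by an isotopy of $(S^4,f)$ which fixes $\gamma_0$ and shrinks
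$N$ into that neighborhood.
\end{proof}

\section{Link maps in standard position}\label{sec:standard}

In this section we show that the classes $\cl\alpha$ generate $\LM$.

\subsection{The sphere with one double point}
In the complex coordinates $\zeta=u+iv$ and $\omega=w_1+iw_2$ we have
$K(\zeta,t)=(\zeta,t\zeta)$. The tangent planes at the double point are the
complex lines $\omega=\pm\zeta$. Exactly one of them carries its complex
orientation, so the double point is negative. The equator $t=0$ of $K$ bounds
the open disk
\[
D:=\{(\zeta,0):|\zeta|>1\}\cup\infty\ \subset\ S^4\sm K .
\]
The annulus
\[
e(\tau,\theta):=\tfrac12\exp(i\theta)\,(\cosh\tau,\ i\sinh\tau),
\qquad \tau\in\R,\ \theta\in\R/2\pi\Z,
\]
extends to a map $e:S^2\to S^4$ sending both poles $\tau=\pm\infty$ to $\infty$.
In the chart $y\mapsto y/|y|^2$ at $\infty$, and the coordinates
$\xi=\exp(\mp\tau+i\theta)$ at the poles, it reads
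\begin{equation}\label{eq:poles}
\xi\longmapsto\frac{2\xi}{1+|\xi|^4}\,\big(1+|\xi|^2,\ \pm i(1-|\xi|^2)\big).
\end{equation}
So $e$ is a generic immersion with one double point. Its tangent planes there
are the complex lines $\omega=\pm i\zeta$, and again exactly one carries its
complex orientation. Since the chart reverses orientation, this double point is
positive.

\begin{lem}\label{lem:K}
The sphere $e$ is disjoint from $K$, and:
\begin{enumerate}
\item $K$ is a $\Z$-sphere, and $\pi_2(S^4\sm K)$ is freely generated by $e$
over $\Lambda$.
\item $\lambda(e,e)=-z$, $\ \lambda(e,D)\doteq1-x$, and $\lambda(e,A)\doteq1$
for either lobe $A$ of $K$.
\item The class $\cl\alpha:=[K,\alpha e]$ is unchanged if $\alpha$ is multiplied
by a unit.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Both spheres are invariant under multiplication by unit complex numbers. The
orbit map of this action is
\[
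q:\C^2\to\R\times\C,\qquad
q(\zeta,\omega)=(|\zeta|^2-|\omega|^2,\ 2\bar\zeta\omega),
\]
and it is a circle bundle away from the origin. We have $K=q^{-1}(C)$ and
$e=q^{-1}(\ell)\cup\infty$, where
\[
C=\{((1-t^2)^2,\ 2t(1-t^2)):|t|\le1\},\qquad \ell=\{\tfrac14\}\times i\R .
\]
Here $C$ is a simple closed curve through the origin in the plane
$\R\times\R$, and $\ell$ is a line perpendicular to that plane through a point
inside $C$. In particular $e$ misses $K$.

Let $Q\subset\R\times\C$ be a large round ball centered at the origin. Then
$Q\sm C$ deformation retracts onto $\partial Q\cup(\ell\cap Q)$. Since $q$ is a
bundle over $Q\sm C$, the same holds for the preimages. Therefore $S^4\sm K$
deformation retracts onto $B\cup e$, where $B$ is the 4-ball around $\infty$
bounded by $q^{-1}(\partial Q)$. The intersection $B\cap e$ consists of two disks
joined at a point, so it is contractible. Hence the inclusion of the image of
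$e$ into $S^4\sm K$ is a homotopy equivalence.

This image is a sphere with two points identified. Its fundamental group is
infinite cyclic, generated by the double point loop, which therefore represents
$x^{\pm1}$. Its universal cover is an infinite string of spheres, namely the
lifts of $e$. This proves (1).

(2) The double point of $e$ is positive with loop $x^{\pm1}$, so
$\lambda(e,e)=x+x^{-1}-2$. The disk $D$ meets $e$ only at $\infty$, where it is
the complex line $\omega=0$ in our chart. By \eqref{eq:poles} it crosses the two
sheets of $e$ transversely and with opposite signs. The two group elements
differ by the double point loop of $e$, so $\lambda(e,D)\doteq1-x$. Finally, $e$
meets the plane $\{v=w_2=0\}$ transversely in the points $(\pm\frac12,0,0,0)$,
one in each lobe.

(3) The spheres $\alpha e$ and $x\alpha e$ are freely homotopic. The map
$r(\zeta,\omega)=(\bar\zeta,-\bar\omega)$ lies in $SO(4)$ and satisfies
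\[
r\circ K(u,v,t)=K(u,-v,-t),\qquad r\circ e(\tau,\theta)=e(\tau,-\theta).
\]
So $r$ is isotopic to the identity, preserves the oriented sphere $K$ and hence
$x$, and reverses the orientation of $e$. It follows that
$\cl\alpha=\cl{-\alpha}$.
\end{proof}

By reflection the lemma also holds for $K'$ and the mirror image $e'$ of $e$,
except that $\lambda(e',e')=z$. We write $\cl\alpha':=[K',\alpha e']$. By part
(3), any other generators of the two modules define the same classes
$\cl\alpha$ and $\cl\alpha'$.

The double point loop of $K$ bounds a lobe, so its linking number with
$\alpha e$ is $\pm\epsilon(\alpha)$. With $z_m:=2-x^m-x^{-m}$ we obtain
\begin{equation}\label{eq:sigma}
\sigma\cl\alpha=\big(z_{\epsilon(\alpha)},\ -z\,\alpha\bar\alpha\big).
\end{equation}

\subsection{Connected sums}

\begin{lem}\label{lem:sum}
If $f$ and $f'$ are $\Z$-spheres, then so is $f\#f'$, and there is a
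$\lambda$-orthogonal decomposition
\[
\pi_2(S^4\sm f\#f')=\pi_2(S^4\sm f)\oplus\pi_2(S^4\sm f')
\]
for which $[f\#f',g+g']=[f,g]+[f',g']$.
\end{lem}

\begin{proof}
The separating 3-sphere cuts the complement of $f\#f'$ into deformation retracts
of $S^4\sm f$ and $S^4\sm f'$. They meet in the complement of an unknot in
$S^3$, which deformation retracts onto a common meridian. Now apply van Kampen's
theorem, and the Mayer--Vietoris sequence of the universal cover. The summands
are orthogonal because they are represented on opposite sides of the 3-sphere.
The class $g+g'$ is obtained by joining such representatives with a tube that
crosses the 3-sphere at the base point, and the resulting link map is a
connected sum as in (A).
\end{proof}

\begin{lem}\label{lem:F}
We have $F=K\#K'$, and the two summands of $\pi_2(S^4\sm F)$ have generators $a$
and $a'$ with $W=a+a'$.
\end{lem}

\begin{proof}
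The function $P_2(u,0)$ has two simple zeros $\pm u_0$, where $0<u_0<\frac14$,
and it is negative between them. Choose $P$ which agrees with $P_2$ near
$\{u\ge0\}$ and has $P(u,0)<0$ for $u\le0$. By Section~\ref{sec:family}, $f_P$
is isotopic to $K$. The part of $f_P$ in $\{u\le0\}$ is an unknotted disk, as one
sees by deforming $P$ linearly to $-1$ there. So the part of $F$ in $\{u\ge0\}$
is $K$ with an unknotted disk removed. In the same way, the part of $F$ in
$\{u\le0\}$ comes from $K'$. Thus the 3-sphere $\{u=0\}\cup\infty$ splits $F$ as
$K\#K'$.

Choose generators $a,a'$ of the summands and write $W=\nu a+\nu'a'$. The lobe
$A$ of $F$ over $u_0<u<1$ is also a lobe of $f_P$, so $\lambda(a,A)\doteq1$ by
Lemma~\ref{lem:K}. It lies in $\{u>0\}$, so $\lambda(a',A)=0$. The sphere $W$
meets $A$ transversely in the single point $(\frac12,0,0,0)$. Hence $\nu$ is a
unit. The lobe over $-1<u<-u_0$ shows that $\nu'$ is a unit too, and we absorb
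these units into $a$ and $a'$.
\end{proof}

\subsection{Generators for $\LM$}

\begin{prop}\label{prop:generators}
We have $\cl\alpha+\cl\alpha'=0$ for all $\alpha\in\Lambda$, and $\LM$ is an
abelian group generated by the classes $\cl\alpha$.
\end{prop}

\begin{proof}
The complement of $F\cup\operatorname{int}N$ is connected and contains both $W$
and a meridian, so it contains a representative of $\alpha W$.
Lemmas~\ref{lem:whitney}, \ref{lem:sum} and \ref{lem:F} give
\[
0=[F,\alpha W]=[K\#K',\alpha a+\alpha a']=\cl\alpha+\cl\alpha'.
\]

It remains to write an arbitrary class $[f_1,f_2]$ as a sum of classes of these
two types. Make both components generic, and add local cusps to $f_1$ so that
its signed number of double points is zero. By (B), finger moves and Whitney
moves lead from $f_1$ to $U$, up to ambient isotopy. We may assume that all the
finger moves come first. Indeed, a Whitney move followed by a finger move is
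described by two guiding arcs for the intermediate immersion. Once these arcs
are made disjoint, the two moves can be interchanged.

So some finger moves turn $f_1$ into an immersion $f$ in {\em standard
position}, meaning that $f$ is also obtained from $U$ by finger moves. By
general position the guiding arcs for the moves on $f_1$ miss $f_2$, and ambient
isotopies can carry $f_2$ along. Hence $[f_1,f_2]=[f,g]$ for some $g$.

By Lemma~\ref{lem:arcs}(1), every finger move on a $\Z$-sphere $S=S\#U$ is
isotopic to the model move in the summand $U$, and so yields the $\Z$-sphere
$S\#F$. By induction $f$ is isotopic to $U\#F\#\cdots\#F$. Now
Lemmas~\ref{lem:sum} and \ref{lem:F} express $[f,g]$ as a sum of classes
$\cl\alpha$ and $\cl\alpha'$.
\end{proof}

\section{Dragging a finger: Proof of Theorem~\ref{thm:drag}}\label{sec:drag}

Regard $K$ as $K\#U$, with the sum taken away from $N$. Then $\gamma$ is a
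guiding arc for $K$, and the finger move in $N$ turns $K$ into $K\#F$. Put
$M:=S^4\sm K\#F$. By Lemmas~\ref{lem:K}, \ref{lem:sum} and \ref{lem:F}, the module
$\pi_2M$ has a basis $e,a,W$, where $e$ is any generator of the summand
belonging to $K$. In this basis
\begin{equation}\label{eq:form}
\lambda=-z\begin{pmatrix}1&0&0\\0&1&1\\0&1&0\end{pmatrix}.
\end{equation}
We take the base point on $W\subset\partial N$.

\begin{prop}\label{prop:phi}
There is a diffeomorphism $\varphi$ of $S^4$ which is isotopic to the identity,
fixes $N$ pointwise, preserves the oriented image of $K\#F$, and satisfies
\[
\varphi_*W=W,\qquad \varphi_*e=e-(1-x^{-1})W,\qquad
\varphi_*a=a+(1-x)e+\mu W
\]
for a suitable choice of the generator $e$ and some $\mu\in I$.
\end{prop}

\begin{proof}
Write $X:=S^4\sm K$.

\smallskip\noindent{\bf Step 1: The loop of arcs.}
For each point of the equator of $K$, take the path that runs radially through
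$D$ to $\infty$. Continue it by one fixed path in $X$ from $\infty$ to a
nonsingular point of $K$ off the equator, arriving normally to $K$. This gives a
loop of paths whose first halves sweep out $D$ once, and whose second halves are
stationary.

Round the corners at $\infty$ and perturb away from the ends. A generic
one-parameter family of arcs in a 4-manifold consists of embeddings, so we
obtain a loop of guiding arcs. By Lemma~\ref{lem:arcs}(1) it is freely homotopic
to a loop $\gamma_s$ based at $\gamma$. Consider its track
\[
\Sigma:S^1\times(-1,1)\ra X,\qquad \Sigma(s,\tau)=\gamma_s(\tau).
\]
This map is properly homotopic to the track of the original loop of paths.
Consequently it lifts to the universal cover $\widetilde X$, and by
Lemma~\ref{lem:K}(2),
\begin{equation}\label{eq:track}
\lambda(e,\Sigma)\doteq\lambda(e,D)\doteq1-x .
\end{equation}

Let $\psi_s$ be the isotopy given by Lemma~\ref{lem:arcs}(2), and set
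$\varphi_s:=\psi_s^{-1}$ and $\varphi:=\varphi_1$. Since $\varphi$ preserves $K$
and is the identity on $N$, it preserves $K\#F$ and its orientation. It fixes
$W$ and a meridian. So $\varphi_*$ is a $\Lambda$-linear isometry of $\pi_2M$
with $\varphi_*W=W$.

\smallskip\noindent{\bf Step 2: The image of $e$.}
The space $Y:=X\sm\operatorname{int}N$ lies in both $X$ and $M$, is preserved by
$\varphi$, and contains $e$ and $W$. It is a deformation retract of
$X\sm\gamma$. Hence $\pi_1Y=\pi_1X$ by general position, and
$H_3(\widetilde X,\widetilde Y)\cong\Lambda$ by the Thom isomorphism. This
isomorphism counts intersections with the lifts $x^k\tilde\gamma$ of $\gamma$,
and a generator is given by the 3-ball bounded by $W$.

Lift $\varphi_s$ to an isotopy $\tilde\varphi_s$ of $\widetilde X$ starting at
the identity. The arcs $\tilde\gamma_s:=\tilde\varphi_s^{-1}\tilde\gamma$ sweep
out a lift of $\Sigma$, so $\tilde\gamma_1=\tilde\gamma$. It follows that
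$\tilde\varphi_1$ is the identity over the connected set $N\sm K$, and thus
induces $\varphi_*$ on $\pi_2Y=H_2\widetilde Y$.

The map $(y,s)\mapsto\tilde\varphi_s\tilde e(y)$ on $S^2\times[0,1]$ is a
relative 3-cycle in $(\widetilde X,\widetilde Y)$ with boundary $\varphi_*e-e$.
Therefore $\varphi_*e-e=\rho W$, where $\rho\in\Lambda$ counts the intersections
of this cycle with the lifts of $\gamma$. Now
\[
\tilde\varphi_s\tilde e(y)=x^k\tilde\gamma(\tau)
\quad\Longleftrightarrow\quad
\tilde e(y)=x^k\tilde\gamma_s(\tau).
\]
So, taking $e$ transverse to $\Sigma$, these are exactly the intersections
counted by $\lambda(e,\Sigma)$. Their signs agree up to one overall sign,
because each $\varphi_s$ preserves orientation. By \eqref{eq:track},
$\rho\doteq1-x$. Multiplying $e$ by a unit, we arrange that
$\rho=-(1-x^{-1})$. The resulting equation holds in $\pi_2Y$, and hence in
$\pi_2M$.

\smallskip\noindent{\bf Step 3: The image of $a$.}
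Write $\varphi_*a=\eta a+\kappa e+\mu W$ with $\eta,\kappa,\mu\in\Lambda$. Since
$\varphi_*$ preserves the form \eqref{eq:form} and $\Lambda$ is a domain, we find
in turn:
\begin{align*}
\lambda(\varphi_*a,\varphi_*W)=\lambda(a,W)&\quad\Longrightarrow\quad \eta=1,\\
\lambda(\varphi_*a,\varphi_*e)=\lambda(a,e)&\quad\Longrightarrow\quad
\kappa-(1-x)=0,\\
\lambda(\varphi_*a,\varphi_*a)=\lambda(a,a)&\quad\Longrightarrow\quad
z+\mu+\bar\mu=0 .
\end{align*}
Applying $\epsilon$ to the last equation gives $2\epsilon(\mu)=0$, so
$\mu\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:drag}]
Let $g:=\alpha e+a+cW=\alpha e+(1+c)a+ca'$. By Lemma~\ref{lem:sum} and
Proposition~\ref{prop:generators},
\[
[K\#F,g]=\cl\alpha+\cl{1+c}+\cl c'=\cl\alpha+T(c).
\]
An isotopy from the identity to $\varphi$, applied to both components, is a link
homotopy from $(K\#F,g)$ to $(K\#F,\varphi_*g)$. By Proposition~\ref{prop:phi},
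\[
\varphi_*g=(\alpha+1-x)\,e+a+\big(c+\mu-(1-x^{-1})\alpha\big)W .
\]
Evaluating $[K\#F,\varphi_*g]$ by the first formula gives the relation.
\end{proof}

\section{Computations in $\LM$}\label{sec:computations}

\subsection{The Kirk invariants are injective: Proof of Theorem~\ref{thm:main}}
Rewrite the Dragging Relation as
\begin{equation}\label{eq:relation}
T(c+d)-T(c)=\cl\alpha-\cl{\alpha+1-x},
\qquad\text{where } d=\mu-(1-x^{-1})\alpha .
\end{equation}
As $\alpha$ ranges over $\Lambda$, the element $d$ ranges over all of $I$. The
right hand side does not involve $c$. So for $d\in I$ the difference
\[
L(d):=T(c+d)-T(c)
\]
is independent of $c$, and therefore $L:I\to\LM$ is a homomorphism of abelian
groups.

The group $I$ is spanned by the elements $x^m-1$ with $m\ne0$. Using $\cl0=0$ and
the invariance under units from Lemma~\ref{lem:K}(3), we compute
\[
L(x^m-1)=T(x^m-1)-T(0)=\cl{x^m}-\cl{x^m-1}-\cl1=-\cl{1-x^{|m|}} .
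\]
Thus $L(I)$ is generated by the classes $\cl{1-x^m}$ with $m\ge1$.

Next, substitute $x^{-k}\alpha$ for $\alpha$ in \eqref{eq:relation}. Invariance
under units gives
\[
\cl\alpha\equiv\cl{\alpha+x^k(1-x)}\mod L(I).
\]
The elements $x^k(1-x)$ also span $I$, so
$\cl\alpha\equiv\cl{\epsilon(\alpha)}=\cl{|\epsilon(\alpha)|}$ modulo $L(I)$. By
Proposition~\ref{prop:generators}, the group $\LM$ is therefore generated by the
classes
\[
\cl m\quad\text{and}\quad\cl{1-x^m},\qquad m\ge1 .
\]
According to \eqref{eq:sigma}, their Kirk invariants are
\begin{equation}\label{eq:basis}
\sigma\cl m=(z_m,\,-m^2z),\qquad \sigma\cl{1-x^m}=(0,\,-z\,z_m).
\end{equation}
The Laurent polynomials $z_m=2-x^m-x^{-m}$, $m\ge1$, are linearly independent
over $\Z$. Hence so are the pairs \eqref{eq:basis}: look at the first
coordinates, and then at the second. A homomorphism which carries a generating
family to a linearly independent family is injective. \hfill$\square$

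\subsection{The image and the module structure: Proof of Theorem~\ref{thm:image}}
Each $z_m$ is a polynomial of degree $m$ in $z$, with leading coefficient $\pm1$
and no constant term. So the $z_m$ form a basis of $z\Z[z]$. Moreover,
\[
z_m=z\,(1+x+\dots+x^{m-1})(1+x^{-1}+\dots+x^{1-m})\equiv m^2z\mod z^2\Z[z].
\]
It follows that the pairs \eqref{eq:basis} form a basis of $G$, so
$\sigma:\LM\to G$ is an isomorphism.

In the rest of this proof, $z_1$ and $z_2$ denote the variables of the ring
$R:=\Z[z_1,z_2]/(z_1z_2)$. Let $R$ act on $G\cong\LM$ by
\[
z_1\cdot(p_1,p_2):=(zp_1,0),\qquad z_2\cdot(p_1,p_2):=(0,zp_2).
\]
An element of $R$ is uniquely of the form $n+z_1r_1(z_1)+z_2r_2(z_2)$, and it
takes $\sigma(\FR)=(-z,z)$ to
\[
\big(-nz-z^2r_1(z),\ nz+z^2r_2(z)\big).
\]
Every element of $G$ arises exactly once in this way, so $\FR$ is a free
generator.

This is the geometric action described in \cite{ST}, in which $z_i$ replaces
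$f_i$ by $(1-x)f_i$ for $x$ a meridian of the other component. Indeed, that
operation multiplies $\sigma_i=\lambda(f_i,f_i)$ by $z$, and it makes all the
linking numbers $n_p$ for the other component vanish. \hfill$\square$

\end{document}
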